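\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\PPPP}{\mathfrak P}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

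\title{A short proof of exponential mixing for the randomly forced Navier--Stokes system in an unbounded planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nersesyan proved that the two-dimensional Navier--Stokes system in an unbounded Poincar\'e domain, driven by a bounded non-degenerate noise, has a unique stationary measure and is exponentially mixing. We give a short self-contained proof of this theorem. An explicit correction of the force makes the difference of two forced solutions equal to the difference of the unforced ones, and a mollification of the noise turns this identity into a Doeblin--Fortet inequality. No linearisation, asymptotic compactness, or coupling criterion is needed. The proof also gives a mixing rate independent of the initial condition and requires no regularity of the densities of the noise.

\smallskip
\noindent
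{\bf AMS subject classifications:} 35Q30, 37A25, 60J05.

\smallskip
\noindent
{\bf Keywords:} Navier--Stokes system, Poincar\'e domain, bounded noise, exponential mixing, Doeblin--Fortet inequality.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Most of the ergodic theory of the randomly forced 2D Navier--Stokes (NS) system deals with bounded domains; see the book~\cite{KS-book}. The first mixing theorem for this system in an {\it unbounded} domain is due to Nersesyan~\cite{Ner}, and our purpose is to give a simpler proof of it. Let $D\subset\R^2$ be an unbounded domain with smooth boundary, and let $\nu>0$. The velocity~$u$ and the pressure~$p$ satisfy
\begin{gather}
\partial_t u-\nu\Delta u+\lag u,\nabla\rag u+\nabla p=\eta(t,x),\quad x\in D,\label{NS}\\
\diver u=0,\quad u|_{\partial D}=0,\quad u(0)=u_0.\label{NS2}
\end{gather}
The domain is supposed to satisfy the {\it Poincar\'e inequality}: for some $\la_1>0$,
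\begin{equation}\label{poincare}
\la_1\int_D|v|^2\dd x\le\int_D|\nabla v|^2\dd x,\quad v\in C_0^\infty(D,\R^2).
\end{equation}
The phase space is the space $H$ of square-integrable solenoidal fields (see the Notation below), and the force is
\begin{equation}\label{force}
\eta(t)=\sum_{k=1}^\infty\I_{[k-1,k)}(t)\,\eta_k(t-k+1),\quad t\ge0,
\end{equation}
where the $\eta_k$ are i.i.d.\ random variables in $L^2([0,1],H)$ with the following structure.
\begin{description}
\item[Decomposability.]{\sl For an orthonormal basis $\{e_j\}$ of $L^2([0,1],H)$ and numbers $b_j>0$ with $\sum_jb_j^2<\infty$, we have
$$
\eta_k=\sum_{j=1}^\infty b_j\xi_{jk}e_j.
$$
The random variables $\xi_{jk}$ are independent and take values in $[-1,1]$. The law of $\xi_{jk}$ has a density $\rho_j\in L^1(\R)$, and its support contains~$0$.}
\end{description}
The values $u_k=u(k)$ form a Markov family $(u_k,\IP_u)$ in $H$. We write $\PPPP_k$ and~$\PPPP_k^*$ for its Markov operators on functions and on measures, and call $\mu\in\PP(H)$ stationary when $\PPPP_1^*\mu=\mu$.

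\begin{mt}
Under these hypotheses, $(u_k,\IP_u)$ has exactly one stationary measure $\mu\in\PP(H)$. There are numbers $C,c>0$ such that
\begin{equation}\label{mix}
\|\PPPP_k^*\la-\mu\|_{L(H)}^*\le Ce^{-ck}\Big(1+\int_H\|u\|\,\la(\mathrm du)\Big),\quad k\ge0,
\end{equation}
for every $\la\in\PP(H)$, where $\|\cdot\|_{L(H)}^*$ is the dual-Lipschitz metric~\eqref{dualLip}.
\end{mt}

This contains the Main Theorem of~\cite{Ner}. There it is assumed in addition that $\rho_j\in C^1$ and $\rho_j(0)>0$, the measure $\la$ is supported in a compact set $\HH\subset H$, and both $C$ and $c$ depend on~$\HH$.

The proof in~\cite{Ner}, which is the only one known to us, follows the controllability approach of~\cite{Shi15,Shi21,KNS}; see also~\cite{KZ}. Asymptotic compactness reduces the problem to a compact invariant set. On that set, the $C^2$-smoothness of the resolving operator, a splitting of its derivative into a contraction and a compact operator, and an approximate right inverse from~\cite{KNS} produce a stabilising control. Mixing is then deduced from Theorem~1.1 of~\cite{Shi21}, which rests on a coupling construction and on an estimate for the image of a measure under a nonlinear map. Later criteria for systems without smoothing, with bounded noise~\cite{LWXZZ,CXZ} or Gaussian noise~\cite{LL,LLS}, also pass from a control to a coupling. For the white-forced NS system in unbounded domains, polynomial mixing is obtained in~\cite{NZ,Zhao}.

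We replace these steps by two observations. The first is that a stabilising control can be written down. Let $y$ and $y'$ be {\it unforced} solutions, and let $u$ be the solution with force $\zeta$ and initial value $y(0)$. Then $u+y'-y$ is an exact solution with initial value $y'(0)$ and force
$$
\zeta+Q(u-y,\,y'-y),
$$
where $Q$ is the symmetrised nonlinearity. Its distance from $u$ is $\|y'-y\|$, which decays exponentially. After division by $\|y'(0)-y(0)\|$, the corrections $Q(u-y,y'-y)$ form a precompact set, even when the initial values range over a ball. So finitely many directions of the noise suffice, and no compact invariant set is required.

The second observation removes the difficulty that the correction depends on the noise. We add to the noise a small independent finite-dimensional vector~$\theta$ with a smooth density. This changes its law very little in variation. Conditionally on the original noise, the correction is, up to a small error, a {\it constant} translation of $\theta$, and a translation is absorbed by the density of~$\theta$.

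Several ideas are borrowed. Compensating a compact defect of contraction by finitely many modes of the noise is the principle of~\cite{Ner}, and our Lemma~\ref{L:local} is a variant of the local compactness argument in the proof of Lemma~2.4 there. Exact differences of solutions are used in place of the linearisation in~\cite{LL,LLS}. Splitting a solution into a decaying part and a compact part is classical in the theory of attractors~\cite{BV}. Inequalities of type~\eqref{DF} go back to Doeblin and Fortet~\cite{DF}. They were applied to the NS system by Hairer and Mattingly~\cite{HM06,HM08}, and our passage from~\eqref{DF} to mixing is a version of the argument in~\cite{HM08}. Extracting a smooth component from a non-smooth law in order to integrate by parts is also a known device; see, e.g.,~\cite{BC}. No result of these works is used below. We take for granted only the textbook facts (a)--(d) of Section~\ref{S:prelim} and the properties of the metric~\eqref{dualLip}.

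Let us mention two limitations. The constants in~\eqref{mix} come from a compactness argument and, as in~\cite{Ner}, are not explicit. Also, the explicit control uses the fact that the noise acts in a dense set of directions, so our argument does not replace the controllability approach for degenerate noises.

\subsection*{Notation}

$H$ and $V$ are the closures of $\{u\in C_0^\infty(D,\R^2):\diver u=0\}$ in $L^2(D,\R^2)$ and $H^1(D,\R^2)$. Their norms are $\|u\|=\|u\|_{L^2}$ and $\|u\|_1=\|\nabla u\|_{L^2}$. We have dense embeddings $V\subset H\subset V'$, and $\lag\cdot,\cdot\rag$ denotes both the scalar product of~$H$ and the duality between $V'$ and~$V$.

\smallskip
\noindent
$B_E(r)$ is the closed ball of radius $r$ about the origin in a normed space~$E$.

\smallskip
\noindent
For a real function $f$ on a set $X\subset H$, we denote by $\Lip(f)$ its Lipschitz constant and put
$$
\osc(f)=\sup_Xf-\inf_Xf,\qquad\|f\|_{L(X)}=\sup_X|f|+\Lip(f).
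$$

\noindent
$\PP(H)$ is the set of Borel probability measures on $H$, and $\lag f,\mu\rag=\int f\dd\mu$. The metric
\begin{equation}\label{dualLip}
\|\mu_1-\mu_2\|_{L(H)}^*=\sup_{\|f\|_{L(H)}\le1}|\lag f,\mu_1\rag-\lag f,\mu_2\rag|
\end{equation}
on $\PP(H)$ is complete and metrises weak convergence~\cite[Sections~11.3 and~11.5]{Dud}. The variation distance $\|\mu_1-\mu_2\|_\var$ is the same supremum taken over all Borel functions with $|f|\le1$.

\section{Abstract criterion}\label{S:abstract}

Let $H$ and $E$ be separable Hilbert spaces, and let $S:H\times E\to H$. Consider the system
\begin{equation}\label{RDS}
u_k=S(u_{k-1},\eta_k),\quad k\ge1,
\end{equation}
where the $\eta_k$ are i.i.d.\ in $E$ and their law $\ell$ has a bounded support~$\KK$. For $\theta\in E$, let $\ell_\theta$ be the law of $\eta_1+\theta$. We fix a ball $X=B_H(R)$ and a finite-dimensional subspace $F\ne\{0\}$ of $E$, and impose four conditions.

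\medskip
{\bf (i) Regularity.} {\sl The map $S$ is Lipschitz on bounded sets, and $S(X\times\KK)\subset X$.}

\medskip
{\bf (ii) Dissipativity.} {\sl We have $0\in\KK$, and $\|S(u,0)\|\le\frac12\|u\|$ for $u\in X$.}

\medskip
{\bf (iii) Continuity of the noise.\footnote{This is the usual notion of continuity of a measure along a subspace; see~\cite{Bog}.}} {\sl $\|\ell_\theta-\ell\|_\var\to0$ as $\theta\to0$ in~$F$.}

\medskip
{\bf (iv) Stabilisation by a translation.} {\sl There are $M,r>0$ such that, for any $u,u'\in X$ and $\zeta\in\KK$, some vector $h\in F$ with $\|h\|_E\le M\|u-u'\|$ satisfies
\begin{equation}\label{stab}
\|S(u',\zeta+\theta+h)-S(u,\zeta+\theta)\|\le\tfrac14\|u-u'\|\quad\text{for all }\theta\in B_F(r).
\end{equation}}

For a function $f$ on $X$, put $Pf(u)=\IE f(S(u,\eta_1))$, $u\in X$.

\begin{theorem}\label{T:abstract}
If {\rm(i)--(iv)} hold, then there are $C,c>0$ such that
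\begin{equation}\label{oscdecay}
\osc(P^kf)\le Ce^{-ck}\|f\|_{L(X)},\quad k\ge0,
\end{equation}
for every Lipschitz function $f:X\to\R$.
\end{theorem}

In contrast with the criterion of~\cite{Shi21}, the set $X$ is not compact, and no regularity, not even measurability, is required of $h$ as a function of $(u,u',\zeta)$.

\begin{proof}
{\it Step 1: Doeblin--Fortet inequality.} We claim that there is $A>0$ such that
\begin{equation}\label{DF}
\Lip(Pf)\le\tfrac12\Lip(f)+A\osc(f).
\end{equation}
Let $C_1$ be a Lipschitz constant of $S$ on $X\times(\KK+B_F(r))$. By~(iii), we can decrease $r$ so that
$$
C_1\|\ell_\theta-\ell\|_\var\le\tfrac14,\quad\theta\in B_F(r).
$$
Fix a smooth probability density $\gamma$ on $F$ supported in $B_F(r)$.

Subtracting a constant, we may assume that $|f|\le\osc(f)$. We extend $f$ to~$H$ by composing it with the nearest-point projection onto $X$. This changes neither its range nor its Lipschitz constant. Take $u,u'\in X$ and set
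$$
d=\|u-u'\|,\qquad G(\zeta)=f(S(u',\zeta))-f(S(u,\zeta)),
$$
so that $Pf(u')-Pf(u)=\lag G,\ell\rag$. For $\theta\in B_F(r)$, both $\ell$ and $\ell_\theta$ are carried by $\KK+B_F(r)$, where $|G|\le C_1d\Lip(f)$. Hence $|\lag G,\ell\rag-\lag G,\ell_\theta\rag|\le\frac14d\Lip(f)$. Averaging in $\theta$ and using Fubini's theorem, we get
\begin{equation}\label{average}
|Pf(u')-Pf(u)|\le\tfrac14d\Lip(f)+\sup_{\zeta\in\KK}\Big|\int_FG(\zeta+\theta)\gamma(\theta)\dd\theta\Big|.
\end{equation}
Now fix $\zeta\in\KK$ and take $h$ from~(iv). By the translation invariance of the Lebesgue measure on~$F$,
\begin{align*}
\int_FG(\zeta+\theta)\gamma(\theta)\dd\theta
&=\int_F\big[f(S(u',\zeta+\theta+h))-f(S(u,\zeta+\theta))\big]\gamma(\theta)\dd\theta\\
&\quad+\int_Ff(S(u',\zeta+\theta))\big[\gamma(\theta)-\gamma(\theta-h)\big]\dd\theta.
\end{align*}
In absolute value, the first term is at most $\frac14d\Lip(f)$ by~\eqref{stab}, and the second is at most $Md\,\|\nabla\gamma\|_{L^1(F)}\osc(f)$. Together with~\eqref{average}, this gives~\eqref{DF} with $A=M\|\nabla\gamma\|_{L^1(F)}$.

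\smallskip
{\it Step 2: Decrease of the oscillation.} Choose $n\ge1$ and $\e>0$ such that $2^{-n}R+2C_1\e\le(16A)^{-1}$. Since $0\in\KK$, the event
$$
\{\eta_k\in\KK\cap B_E(\e)\text{ for }1\le k\le n\}
$$
has a probability $\beta>0$. On this event, by~(i) and~(ii), every trajectory starting in $X$ satisfies $\|u_k\|\le\frac12\|u_{k-1}\|+C_1\e$ for $k\le n$, and hence $\|u_n\|\le(16A)^{-1}$. Comparing two trajectories driven by the same noise, we obtain
\begin{equation}\label{osc}
\osc(P^nf)\le(1-\beta)\osc(f)+\frac{\beta}{8A}\Lip(f).
\end{equation}

\smallskip
{\it Step 3: Contraction.} Put $[f]=\max\{\Lip(f),\,4A\osc(f)\}$ and suppose that $[f]\le1$. As $P$ does not increase the oscillation, $A\osc(P^kf)\le\frac14$ for all~$k$. So~\eqref{DF} gives by induction $\Lip(P^kf)\le\frac34$ for all $k\ge1$, while~\eqref{osc} gives $4A\osc(P^nf)\le1-\beta/2$. By homogeneity,
$$
[P^nf]\le q\,[f],\qquad q=\max\{\tfrac34,\,1-\tfrac\beta2\}<1,
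$$
for every Lipschitz $f$. Therefore $4A\osc(P^kf)\le q^{\lfloor k/n\rfloor}[f]$. Since $[f]\le(1+8A)\|f\|_{L(X)}$, this proves~\eqref{oscdecay}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

We shall apply Theorem~\ref{T:abstract} to the time-$T$ map of the NS system for a large integer~$T$.

\subsection{Preliminaries}\label{S:prelim}

For $\varphi,\psi\in V$, define $L\varphi$, $B(\varphi,\psi)$, and $Q(\varphi,\psi)$ in $V'$ by
$$
\lag L\varphi,\chi\rag=\int_D\nabla\varphi:\nabla\chi\dd x,\qquad
\lag B(\varphi,\psi),\chi\rag=\int_D(\lag\varphi,\nabla\rag\psi)\cdot\chi\dd x,\qquad\chi\in V,
$$
and $Q(\varphi,\psi)=B(\varphi,\psi)+B(\psi,\varphi)$. The NS system with force $\zeta$ then reads
\begin{equation}\label{eq}
\NN(u):=\dot u+\nu Lu+B(u,u)=\zeta.
\end{equation}
For $T>0$ and $J=[0,T]$, we use the Hilbert spaces
$$
E=L^2(J,H),\qquad\YY=L^2(J,V'),\qquad\XX=\{u\in L^2(J,V):\dot u\in\YY\}.
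$$
The embedding $E\subset\YY$ is continuous and dense. The following facts are classical; see~\cite[Chapters~II and~III]{Tem}.
\begin{itemize}
\item[(a)] $\XX$ embeds continuously in $C(J,H)$, and $\frac{\mathrm d}{\mathrm dt}\|w\|^2=2\lag\dot w,w\rag$ for $w\in\XX$.
\item[(b)] $\|v\|_{L^4}^2\le C\|v\|\,\|v\|_1$ for $v\in V$, with an absolute constant $C$. In particular, $\XX\subset C(J,H)\cap L^2(J,V)\subset L^4(J\times D)$ continuously.
\item[(c)] $\lag B(\varphi,\psi),\chi\rag=-\lag B(\varphi,\chi),\psi\rag$ for $\varphi,\psi,\chi\in V$.
\item[(d)] For $u_0\in H$ and $\zeta\in E$, Eq.~\eqref{eq} has a unique solution $u\in\XX$ with $u(0)=u_0$. We denote it by $U(u_0,\zeta)$.
\end{itemize}
By~(c) and~(b),
\begin{equation}\label{bilinear}
\|B(\varphi,\psi)\|_\YY\le\big\||\varphi|\,|\psi|\big\|_{L^2(J\times D)}\le C\|\varphi\|_\XX\|\psi\|_\XX.
\end{equation}
All our estimates come from the linear equation
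\begin{equation}\label{linear}
\dot w+\nu Lw+B(\varphi,w)+B(w,\psi)=g.
\end{equation}
For $u,u'\in\XX$, the difference $w=u'-u$ satisfies~\eqref{linear} with
\begin{equation}\label{difference}
\varphi=u',\qquad\psi=u,\qquad g=\NN(u')-\NN(u).
\end{equation}
In particular, a solution of~\eqref{eq} satisfies~\eqref{linear} with $\psi=0$ and $g=\zeta$.

\begin{proposition}\label{P:energy}
If $\varphi,\psi,w\in\XX$ and $g\in\YY$ satisfy~\eqref{linear}, then
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\|w\|^2+\nu\|w\|_1^2\le C_0\big(\|\psi\|_1^2\|w\|^2+\|g\|_{V'}^2\big),\label{energy}\\
\|w\|_\XX\le C\big(\|w(0)\|+\|g\|_\YY\big),\label{linest}
\end{gather}
where $C_0$ depends only on $\nu$, and $C$ is uniform for $\varphi,\psi$ in bounded subsets of~$\XX$. Furthermore, for $u,u'\in\XX$,
\begin{equation}\label{lip}
\|u'-u\|_\XX\le C\big(\|u'(0)-u(0)\|+\|\NN(u')-\NN(u)\|_\YY\big),
\end{equation}
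where $C$ is uniform as long as $u(0),u'(0)$ stay bounded in $H$ and $\NN(u),\NN(u')$ stay bounded in~$\YY$.
\end{proposition}

\begin{lemma}\label{L:local}
Let $v_n\rightharpoonup v$ and $z_n\rightharpoonup z$ weakly in $\XX$. Then
\begin{gather}
B(v_n,z)\to B(v,z)\quad\text{and}\quad B(z,v_n)\to B(z,v)\quad\text{strongly in }\YY,\label{strong}\\
B(v_n,z_n)\rightharpoonup B(v,z)\quad\text{weakly in }\YY.\label{weak}
\end{gather}
\end{lemma}

Both statements are standard; their short proofs are in the Appendix.

\subsection{Regularity, dissipativity, and continuity of the noise}\label{S:setting}

{\it Choice of $R$.} Put $\alpha=\nu\la_1$ and $K=C_0\la_1^{-1}\sum_jb_j^2$. Inequality~\eqref{energy} with $\psi=0$ and~\eqref{poincare} give $\|u_k\|^2\le e^{-\alpha}\|u_{k-1}\|^2+K$, whatever the values $\xi_{jk}\in[-1,1]$. Let $R^2=1+K/(1-e^{-\alpha})$ and $X=B_H(R)$. Then $u_{k-1}\in X$ implies $u_k\in X$, and for every $u_0\in H$,
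\begin{equation}\label{absorb}
\|u_k\|^2\le e^{-\alpha k}\|u_0\|^2+R^2-1,\quad k\ge0.
\end{equation}

\smallskip
{\it Choice of $T$.} Let $y=U(u_0,0)$ and $y'=U(u_0',0)$, where $u_0,u_0'\in X$. By~\eqref{energy}, $\nu\int_0^T\|y\|_1^2\dd t\le R^2$ for every $T$. Applying~\eqref{energy} to $y'-y$, with $\psi=y$ and $g=0$, and using~\eqref{poincare} and Gronwall's inequality, we find
$$
\|y'(T)-y(T)\|^2\le\exp\big(C_0R^2/\nu-\alpha T\big)\|u_0'-u_0\|^2.
$$
From now on, $T\ge1$ is a fixed integer for which the exponential is at most $1/64$. Taking~\eqref{lip} into account, we have, for some $C_2$ and all $u_0,u_0'\in X$,
\begin{equation}\label{free}
\|y'(T)-y(T)\|\le\tfrac18\|u_0'-u_0\|,\qquad\|y'-y\|_\XX\le C_2\|u_0'-u_0\|.
\end{equation}

\smallskip
{\it Conditions {\rm(i)--(iii)}.} Let $S(u_0,\zeta)=U(u_0,\zeta)(T)$, and let $\ell$ be the law in~$E$ of the restriction of~\eqref{force} to~$J$. Then the operator $P$ of Section~\ref{S:abstract} is~$\PPPP_T$. The functions $e_{jk}(t)=\I_{[k-1,k)}(t)e_j(t-k+1)$ with $j\ge1$ and $1\le k\le T$ form an orthonormal basis of $E$, and
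$$
\eta|_J=\sum_{j,k}b_j\xi_{jk}e_{jk}.
$$
The support $\KK$ of $\ell$ lies in a Hilbert cube, so it is compact. It contains $0$: the sum over $j>N$ is uniformly small for large $N$, and the finitely many remaining terms are simultaneously small with positive probability. Condition~(i) now follows from~\eqref{lip} and the choice of $R$, and Condition~(ii) from~\eqref{free} with $u_0'=0$.

Let $F_N$ be the span of the $e_{jk}$ with $j\le N$. For $\theta=\sum\theta_{jk}e_{jk}\in F_N$, independence gives
$$
\|\ell_\theta-\ell\|_\var\le\sum_{j\le N,\,k\le T}\|\rho_j(\cdot-\theta_{jk}/b_j)-\rho_j\|_{L^1(\R)}.
$$
Translations are continuous in $L^1(\R)$, so Condition~(iii) holds with $F=F_N$ for every~$N$.

\subsection{Stabilisation}\label{S:stab}

Given $u_0,u_0'\in X$ and $\zeta\in E$, put
$$
w=U(u_0',0)-U(u_0,0),\qquad Z(u_0,\zeta)=U(u_0,\zeta)-U(u_0,0).
$$
For every $u\in\XX$, we have $\NN(u+w)=\NN(u)+\NN(w)+Q(u,w)$. Write this for $u=U(u_0,\zeta)$ and for $u=U(u_0,0)$, and subtract. The result is the identity
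\begin{equation}\label{identity}
\NN\big(U(u_0,\zeta)+w\big)=\zeta+Q\big(Z(u_0,\zeta),w\big).
\end{equation}
To approximate the last term by finitely many modes, we use the next proposition.

\begin{proposition}\label{P:compact}
The set
$$
\Gamma=\big\{Q(Z(u_0,\zeta),v):u_0\in X,\ \zeta\in\KK,\ v\in B_\XX(C_2)\big\}
$$
is precompact in $\YY$.
\end{proposition}

\begin{proof}
Take sequences $u_0^n\in X$, $\zeta_n\in\KK$, and $v_n\in B_\XX(C_2)$. The functions $u^n=U(u_0^n,\zeta_n)$ and $y^n=U(u_0^n,0)$ are bounded in $\XX$ by~\eqref{lip}. Along a subsequence, $\zeta_n\to\zeta$ in $E$, and $u^n$, $y^n$, $v_n$ converge weakly in $\XX$ to some $u$, $y$,~$v$. By~\eqref{difference}, the function $z_n=u^n-y^n=Z(u_0^n,\zeta_n)$ satisfies
$$
\dot z_n+\nu Lz_n+B(u^n,z_n)+B(z_n,y^n)=\zeta_n,\qquad z_n(0)=0.
$$
By~\eqref{weak} and~(a), its weak limit $z=u-y$ satisfies
$$
\dot z+\nu Lz+B(u,z)+B(z,y)=\zeta,\qquad z(0)=0.
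$$
Thus $z_n-z$ vanishes at $t=0$ and solves~\eqref{linear} with $\varphi=u^n$, $\psi=y^n$, and right-hand side
$$
g_n=\zeta_n-\zeta+B(u-u^n,z)+B(z,y-y^n).
$$
By~\eqref{strong}, $g_n\to0$ in $\YY$, so~\eqref{linest} shows that $z_n\to z$ {\it strongly} in $\XX$. Using~\eqref{bilinear} and~\eqref{strong}, we conclude that
$$
Q(z_n,v_n)-Q(z,v)=Q(z_n-z,v_n)+Q(z,v_n-v)
$$
tends to zero in $\YY$.
\end{proof}

Let us verify Condition~(iv). Take $\e\in(0,1]$, to be fixed below. Since $\Gamma$ is precompact and $\bigcup_NF_N$ is dense in $\YY$, there are $N\ge1$ and a finite set $\Gamma_\e\subset F_N$ such that every point of $\Gamma$ is within $\YY$-distance $\e$ of $\Gamma_\e$. We set
$$
F=F_N,\qquad M=1+\max_{g\in\Gamma_\e}\|g\|_E,\qquad r=\e.
$$
Let $u_0,u_0'\in X$, $\zeta\in\KK$, and $d=\|u_0'-u_0\|$. If $d=0$, take $h=0$. Otherwise $d^{-1}Q(Z(u_0,\zeta),w)\in\Gamma$ by~\eqref{free}, so there is $h\in d\,\Gamma_\e\subset F$ with
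\begin{equation}\label{h}
\|h-Q(Z(u_0,\zeta),w)\|_\YY\le\e d,\qquad\|h\|_E\le Md.
\end{equation}
For $\theta\in B_F(\e)$, we compare the functions
$$
u'=U(u_0',\zeta+\theta+h),\qquad\tilde u=U(u_0,\zeta+\theta)+w,
$$
both equal to $u_0'$ at $t=0$. All bounds in the rest of this subsection are uniform in $\e$, $u_0$, $u_0'$, $\zeta$, and~$\theta$. By~\eqref{identity}, applied with $\zeta+\theta$ in place of~$\zeta$,
$$
\NN(u')-\NN(\tilde u)=\big[h-Q(Z(u_0,\zeta),w)\big]-Q\big(U(u_0,\zeta+\theta)-U(u_0,\zeta),\,w\big).
$$
We estimate the first term by~\eqref{h} and the second by~\eqref{bilinear}, \eqref{lip}, and~\eqref{free}, and get
$$
\|\NN(u')-\NN(\tilde u)\|_\YY\le C_3\e d.
$$
Since $\tilde u$ is bounded in $\XX$, the function $\NN(\tilde u)$ is bounded in $\YY$. So is $\NN(u')$, because $\e d\le2R$. Hence~\eqref{lip} and~(a) give $\|u'(T)-\tilde u(T)\|\le C_4\e d$, and by~\eqref{free},
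$$
\|S(u_0',\zeta+\theta+h)-S(u_0,\zeta+\theta)\|=\|u'(T)-\tilde u(T)+w(T)\|\le\big(C_4\e+\tfrac18\big)d.
$$
Choosing $\e$ with $C_4\e\le\frac18$, we obtain~\eqref{stab}.

\subsection{Conclusion}

Let $\|f\|_{L(H)}\le1$. By Theorem~\ref{T:abstract}, the oscillation of $\PPPP_kf$ on $X$ decays exponentially, uniformly in $f$, along the multiples of $T$. As $X$ is invariant, this oscillation is non-increasing in~$k$. Hence there are $C\ge2$ and $c\in(0,\alpha/2]$ such that
\begin{equation}\label{onball}
\|\PPPP_k^*\la-\PPPP_k^*\la'\|_{L(H)}^*\le Ce^{-ck},\quad k\ge0,
\end{equation}
for all $\la,\la'\in\PP(H)$ carried by $X$. Taking $\la=\delta_0$ and $\la'=\PPPP_m^*\delta_0$ with $m\ge0$, we see that $\{\PPPP_k^*\delta_0\}$ is a Cauchy sequence. Its limit $\mu$ is carried by the closed set $X$. It is stationary because, by~\eqref{lip}, $\PPPP_1$ preserves bounded continuous functions.

For $u\in H$, let $m\ge0$ be the least integer with $e^{-\alpha m}\|u\|^2\le1$. Then $e^{cm}\le e^{\alpha/2}(1+\|u\|)$, and $\PPPP_m^*\delta_u$ is carried by $X$ in view of~\eqref{absorb}. Inequality~\eqref{onball} with $\la=\PPPP_m^*\delta_u$ and $\la'=\mu$ gives
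$$
\|\PPPP_k^*\delta_u-\mu\|_{L(H)}^*\le Ce^{-c(k-m)}\le C'e^{-ck}(1+\|u\|)
$$
for $k\ge m$. This is also true for $k<m$, since the left-hand side is at most~$2$. Consequently, for every $\la\in\PP(H)$,
$$
\|\PPPP_k^*\la-\mu\|_{L(H)}^*\le\int_H\min\big\{2,\,C'e^{-ck}(1+\|u\|)\big\}\,\la(\mathrm du).
$$
This proves~\eqref{mix}. By dominated convergence, the right-hand side tends to zero for every $\la\in\PP(H)$, so $\mu$ is the only stationary measure.\qed

\section{Appendix}

\subsection{Proof of Proposition~\ref{P:energy}}

Pair~\eqref{linear} with $2w$. Since $\lag B(\varphi,w),w\rag=0$ by~(c), facts~(a) and~(b) give
$$
\frac{\mathrm d}{\mathrm dt}\|w\|^2+2\nu\|w\|_1^2\le2\big(C\|\psi\|_1\|w\|+\|g\|_{V'}\big)\|w\|_1,
$$
and Young's inequality yields~\eqref{energy}. By Gronwall's inequality, the norm of $w$ in $C(J,H)\cap L^2(J,V)$, and hence in $L^4(J\times D)$, is at most $C(\|w(0)\|+\|g\|_\YY)$. Here $C$ does not depend on $\varphi$ and is uniform for $\psi$ bounded in~$\XX$. Expressing $\dot w$ from~\eqref{linear} and using the first inequality in~\eqref{bilinear} with H\"older's inequality, we obtain~\eqref{linest}.

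For $w=\varphi=u$ and $\psi=0$, the same argument bounds first $\|u\|_{L^4(J\times D)}$, and then $\|u\|_\XX$, in terms of $\|u(0)\|$ and $\|\NN(u)\|_\YY$ only. This applies to $u'$ as well, so~\eqref{lip} follows from~\eqref{linest} and~\eqref{difference}.\qed

\subsection{Proof of Lemma~\ref{L:local}}

To prove~\eqref{strong}, we may assume that $v=0$. By~\eqref{bilinear}, it suffices to show that $|z|\,|v_n|\to0$ in $L^2(J\times D)$. Extend all functions by zero outside $D$, so that $V\subset H^1(\R^2,\R^2)$. The sequence $\{v_n\}$ is bounded in $L^4(J\times\R^2)$, and $|z|$ is a limit in that space of bounded functions with bounded support. So it is enough to prove that $v_n\to0$ in $L^2(J\times O)$ for every disc $O\subset\R^2$.

Let $\omega_\e$ be a smooth probability density supported in $B_{\R^2}(\e)$, and let $*$ denote convolution in~$x$. Then
$$
\|v_n-\omega_\e*v_n\|_{L^2(J\times\R^2)}\le\e\|v_n\|_{L^2(J,V)}\le C\e.
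$$
For fixed $\e$, the linear maps $\varphi\mapsto(\omega_\e*\varphi)(t,x)$ from $\XX$ to $\R^2$ are bounded uniformly in $(t,x)$, by~(a). Hence $\omega_\e*v_n\to0$ pointwise and boundedly, and therefore in $L^2(J\times O)$. Letting $\e\to0$, we obtain~\eqref{strong}.

For $\chi\in\XX$, fact~(c) and~\eqref{strong} give
\begin{align*}
\int_J\lag B(v_n,z_n),\chi\rag\dd t&=-\int_J\lag B(v_n,\chi),z_n\rag\dd t\\
&\to-\int_J\lag B(v,\chi),z\rag\dd t=\int_J\lag B(v,z),\chi\rag\dd t.
\end{align*}
Since $\XX$ is dense in $L^2(J,V)$ and $\{B(v_n,z_n)\}$ is bounded in $\YY$, this proves~\eqref{weak}.\qed

\end{document}
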